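\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{asser}[thm]{\sc Assertion}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rth}{{\mathbb{R}^3}}
\newcommand{\hth}{{\mathbb{H}^3}}
\newcommand{\lp}{{\mathcal P}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Div}{\operatorname{div}}

\title{The Topological Nonuniqueness of Surfaces of Mean Curvature One in $\hth$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove Meeks' Topological Uniqueness Conjecture for surfaces of critical mean curvature in homogeneous three-manifolds: in hyperbolic space it fails in every genus. We prove it for properly embedded surfaces with one end in each Thurston geometry diffeomorphic to $\rth$.
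\end{abstract}

\section{Introduction.}

In 1970, Lawson \cite{la} showed that the genus of a closed embedded minimal surface in the round three-sphere determines its isotopy class. Meeks \cite{me} and Meeks and Yau \cite{my} obtained the corresponding result for properly embedded minimal surfaces of finite topology in $\rth$. By a theorem of Colding and Minicozzi \cite{cm}, completeness may replace properness here. Frohman and Meeks \cite{fm1,fm2,fm3} went on to classify the properly embedded minimal surfaces in $\rth$ of arbitrary topology.

Meeks conjectured that the theorems of Lawson and of Meeks and Yau are instances of one statement about homogeneous spaces. Let $X$ be a simply connected three-dimensional Lie group with a left invariant metric. Its {\it critical mean curvature} $H(X)$ is the infimum of $\max|H|$ over all closed immersed surfaces in $X$. Thus $H(S^3)=H(\rth)=0$ and $H(\hth)=1$. The Topological Uniqueness Conjecture (see the lists of problems in \cite{mp,mpt}) asserts that {\it if two connected, complete, embedded surfaces of finite topology in $X$ have constant mean curvature $H(X)$ and are diffeomorphic, then a diffeomorphism of $X$ carries one onto the other.} Our main theorem shows that this is false.

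\begin{thm}[Knotting Theorem]\label{main}
There are constants $c>1$ and $k_0$ with the following property. For all integers $g\geq 0$ and $k\geq g+k_0$, there exist at least $c^{\,k-g}$ connected, properly embedded surfaces of constant mean curvature one in $\hth$, each of genus $g$ with $k$ ends, no two of which are related by a homeomorphism of $\hth$.
\end{thm}

Some lower bound on $k$ is needed. Collin, Hauswirth and Rosenberg \cite{chr} proved that a properly embedded surface of mean curvature one and finite topology in $\hth$ is a horosphere if it has one end, and a catenoid cousin if it has two.

Our second theorem shows that surfaces with one end are unknotted in many other spaces. Call $X$ {\it admissible} if, up to scaling, it is one of the following:
\begin{itemize}
\item hyperbolic space $\hth$;
\item a space $\mathbb{E}(-1,\tau)$, that is, $\mathbb{H}^2\times\R$ or $\widetilde{SL}_2(\R)$ with a four-dimensional isometry group, where $H(X)=\frac12$;
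\item a unimodular solvable group with any left invariant metric, where $H(X)=0$.
\end{itemize}
See \cite{mp} for these spaces. They include the six Thurston geometries diffeomorphic to $\rth$.

\begin{thm}\label{one}
Let $X$ be admissible. Suppose that $F$ and $F'$ are connected, properly embedded surfaces in $X$ whose mean curvatures satisfy $|H|\leq H(X)$. If each has one end and they have the same finite genus, then a diffeomorphism of $X$ carries $F$ onto $F'$.
\end{thm}

The proofs rest on three earlier ideas. First, we follow Frohman and Meeks \cite{fm3} in cutting space into pieces on which the surface is a Heegaard surface, and in recovering the embedding from the handlebodies on its two sides. Second, we obtain these handlebodies from a function with no local maximum on the surface. This device is due to Meeks \cite{me}, who used it to prove Theorem \ref{one} for minimal surfaces under assumptions on the sign of the ambient curvature. Third, the existence of our surfaces comes from a gluing theorem of Pacard and Pimentel \cite{pp} and Traizet \cite{tr}, which turns a packing of horospheres into an embedded surface. What we add is a choice of packings and the determination of the complements of the glued surfaces. The closest earlier examples of knotting that we know are the compact minimal surfaces of Hall \cite{ha} and the self-expanders of Mramor and Wang \cite{mw}.

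The argument runs as follows. In Section 3 we exhaust $X$ by balls which the surface divides into handlebodies, and we deduce Theorem \ref{one}. In $\rth$ the ends of a minimal surface are also linearly ordered \cite{fm2}, and this ordering is what allows one to treat several ends. Disjoint horospheres have no such order, and in Section 4 we tie any given knot in a chain of them. In Section 5 we use the handlebody decomposition to show that the group of this knot can be read from the complement of the glued surface.

\section{Preliminaries.}

Let $X$ be diffeomorphic to $\rth$ and let $F\subset X$ be a connected, properly embedded surface. Then $F$ is orientable and $X-F$ has two components. We call their closures the {\it sides} of $F$.

Suppose that $F$ has finite topology and that $W$ is one of its sides. Each end of $F$ is represented by an annulus, whose core we call the {\it loop} of that end. This loop is an element of $\pi_1(W)$, well defined up to conjugation and inversion. For a set $S$ of ends of $F$, put
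\[
G(W,S)=\pi_1(W)\,/\,\langle\!\langle\,\text{loops of the ends not in }S\,\rangle\!\rangle .
\]
A homeomorphism of $X$ that carries one surface onto another takes sides to sides and loops of ends to loops of ends. This gives the invariant we need.

\begin{prop}\label{inv}
For each $j\geq 0$, the set of isomorphism classes of the groups $G(W,S)$, where $W$ is a side of $F$ and $S$ has $j$ elements, depends only on the homeomorphism type of the pair $(X,F)$.
\end{prop}

A {\it packing} is a finite collection of at least two closed horoballs in $\hth$ with disjoint interiors and connected union. We use the following existence theorem \cite{pp,tr}.

\begin{thm}[Pacard--Pimentel, Traizet]\label{glue}
Let $\lp$ be a packing with $k$ horoballs and $m$ points of tangency. There is a family $F_s$, $0<s<s_0$, of connected, properly embedded surfaces of constant mean curvature one in $\hth$, each of genus $m-k+1$ with $k$ ends. As $s\to0$, they converge to the union of the horospheres of $\lp$, smoothly and with multiplicity one on compact sets that avoid the points of tangency. At each point of tangency the two sheets are joined by a neck that shrinks to that point.
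\end{thm}

We will not need the shape of the necks or any estimate at infinity.

Write $G(K)$ for the group of a knot $K$ and $\Phi_h$ for the free group of rank $h$. The group of a nontrivial knot is freely indecomposable and not cyclic. By the uniqueness of free product decompositions, $G(K)*\Phi_h$ therefore determines $G(K)$. Prime knots with isomorphic groups are equivalent up to reflection \cite{wh,gl}. Two-bridge knots are prime, and one with crossing number $n$ has a four-plat diagram with $n$ crossings. Ernst and Sumners \cite{es} showed that the number of two-bridge knots with crossing number $n$ grows exponentially. Together these facts give:

\begin{prop}\label{knots}
There is a $c_0>1$ such that, for all large $n$, there are at least $c_0^{\,n}$ knots $K$, each having a four-plat diagram with $n$ crossings, for which the groups $G(K)*\Phi_h$ are pairwise nonisomorphic for every fixed $h\geq0$.
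\end{prop}

\section{Construction of the family of balls.}

\begin{lem}\label{function}
Let $X$ be admissible. There is a smooth proper function $f\colon X\to[0,\infty)$ whose only critical point is a nondegenerate minimum $o$, and such that
\[
\Div\frac{\nabla f}{|\nabla f|}>2H(X)\qquad\text{on } X-\{o\}.
\]
In $\hth$ one can take $f$ to be the square of the distance to any point.
\end{lem}

\begin{proof}
In $\hth$ a sphere of radius $r$ has mean curvature $\coth r>1$.

The metric of $\mathbb{E}(-1,\tau)$ in cylindrical coordinates is
\[
dr^2+\sinh^2r\,d\theta^2+\bigl(dz-2\tau(\cosh r-1)\,d\theta\bigr)^2 .
\]
Its volume form is $\sinh r\,dr\,d\theta\,dz$. The gradients of $r$ and $z$ are orthogonal, and $|\nabla z|=b(r)$, where $b^2=1+4\tau^2\tanh^2(r/2)$. Put $f=u(r)+v(z)$, where $u(0)=0$, $u'=b\sinh r$ and $v=\sqrt{1+z^2}$. This function is smooth and proper, and its only critical point is a nondegenerate minimum at the origin. Let $Q=\sinh^2r+v'^2$, so that $|\nabla f|=b\sqrt Q$. Then
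\[
\Div\frac{\nabla f}{|\nabla f|}
=\frac{\cosh r\,(\sinh^2r+2v'^2)+b\,v''\sinh^2r}{Q^{3/2}}
\geq\frac{\cosh r}{\sqrt Q}>1,
\]
because $v''>0$ and $|v'|<1$.

A unimodular solvable group with a left invariant metric is isometric to $\R^2\times\R$ with the metric $|e^{-zA}dx|^2+dz^2$, for some $2\times2$ matrix $A$ of trace zero \cite{mp}. The planes $z=\text{constant}$ are flat, with $x$ as an affine coordinate. Their shape operator $L=\nabla\partial_z$ has trace zero and constant norm $a$. Choose $\lambda>a$ and put
\[
f=\varphi(z)+|x|^2,\qquad \varphi(z)=\cosh\lambda z .
\]
Again $f$ is proper and has a single, nondegenerate critical point. Let $w$ be the gradient of $|x|^2$, which is horizontal. Let $D$ be the Hessian of $|x|^2$ within the horizontal plane, and let $T$ be the trace of $D$. The form $D$ is positive definite. For a horizontal vector $V$,
\begin{gather*}
\nabla^2f(\partial_z,\partial_z)=\varphi'',\qquad
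\nabla^2f(\partial_z,V)=-\langle LV,w\rangle,\\
\nabla^2f(V,V)=\varphi'\langle LV,V\rangle+D(V,V).
\end{gather*}
It follows that
\begin{align*}
|\nabla f|^3\Div\frac{\nabla f}{|\nabla f|}
&=|\nabla f|^2\Delta f-\nabla^2f(\nabla f,\nabla f)\\
&=\bigl(\varphi''|w|^2+\varphi'\langle Lw,w\rangle\bigr)
+\varphi'^2\,T+\bigl(T|w|^2-D(w,w)\bigr).
\end{align*}
Since $\varphi''>a|\varphi'|$, all three terms are nonnegative. The first is positive when $x\neq0$, and the second is positive when $z\neq0$.
\end{proof}

For $t>f(o)$ the set $B_t=\{f\leq t\}$ is a smooth compact ball, and these balls exhaust $X$.

\begin{prop}\label{heegaard}
Let $X$ be admissible, and let $F\subset X$ be a connected, properly embedded surface with $|H|\leq H(X)$. Let $W$ be a side of $F$, and suppose that the boundary of $B=B_t$ is transverse to $F$. Then:
\begin{enumerate}
\item A compact subsurface of $F$ whose boundary lies in $B$ is contained in $B$.
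\item Every component of $W\cap B$ is a handlebody.
\item If $W\cap B$ is nonempty and connected, then inclusion induces a decomposition $\pi_1(W)=\pi_1(W\cap B)*\Phi$, where $\Phi$ is a free group.
\end{enumerate}
\end{prop}

\begin{proof}
At a local maximum of $f|_F$, the surface would touch one of the spheres $\partial B_{t'}$ from inside. Its mean curvature there would exceed $H(X)$ in absolute value. So $f|_F$ has no local maximum, which proves statement 1.

After composing $f$ with a small translation, we may assume that $o\notin F$. Next perturb $f$ near $F$ so that $f|_F$ is a Morse function with distinct critical values. If the perturbation is small in the strong $C^2$ topology, the conclusions of Lemma \ref{function} persist. By transversality, these changes move $B$ only by an isotopy that preserves $F$.

Now apply Morse theory to $f$ on the manifold with boundary $W$. The only possible interior critical point is $o$, which contributes a $0$-handle. At a critical point of $f|_F$ where $\nabla f$ points out of $W$, the sublevel set does not change. At one where $\nabla f$ points into $W$, the sublevel set gains a handle whose index is that of the critical point. This index is $0$ or $1$, since $f|_F$ has no local maximum. Hence $W\cap B$ is built from $0$-handles and $1$-handles, and $W$ is obtained from it by adding collars and more handles of these two kinds. Since $W$ is orientable and connected, statements 2 and 3 follow.
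\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Choose a compact connected subsurface $F_0\subset F$ such that $F-F_0$ is an open annulus. Consider values of $t$ for which $F_0\subset\Int B_t$ and $\partial B_t$ is transverse to $F$. Let $F_t$ be the component of $F\cap B_t$ that contains $F_0$.

Every curve of $F\cap\partial B_t$ lies in the annulus $F-F_0$ and so separates $F$. By statement 1 of Proposition \ref{heegaard}, no component of $F-F_t$ has compact closure. Since $F$ has one end, $\partial F_t$ is a single curve, and the closure $E$ of $F-F_t$ is a half-open annulus. Any other curve of $F\cap\partial B_t$ is inessential in $E$, for otherwise it would cobound with $\partial F_t$ a compact annulus that leaves $B_t$. It therefore bounds a disk in $E$, and this disk lies in $B_t$. Thus every component of $F\cap B_t$ other than $F_t$ is a disk.

Cut $B_t$ along these disks, keep the piece that contains $F_t$, and push its boundary slightly off the disks. The result is a ball $C_t$ with $F\cap C_t=F_t$. By statement 2 of Proposition \ref{heegaard}, $F_t$ divides $C_t$ into two handlebodies.

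Let $Z$ be a compact connected set containing $F_0$. For large $t$ we have $Z\subset\Int B_t$ and $Z\cap F\subset F_t$. Then $Z$ misses the disks, and we may take $Z\subset\Int C_t$. So we can choose balls $C^1,C^2,\ldots$ of this kind that exhaust $X$, each lying in the interior of the next.

The surface $F$ meets the shell between $C^i$ and $C^{i+1}$ in an annulus with one boundary curve on each sphere. This annulus divides the shell into two regions. Each is bounded by a sphere and so is a ball, by Alexander's theorem. A product structure on the annulus extends over both balls, and hence the shell and the annulus form a pair diffeomorphic to $(S^2,S^1)\times[0,1]$.

Consequently $(X,F)$ is obtained from $(C^1,F\cap C^1)$ by attaching the product $(S^2,S^1)\times[0,\infty)$. In other words, it is obtained from a Heegaard splitting of $S^3$ by deleting a point of the Heegaard surface. The same holds for $(X,F')$. By Waldhausen's theorem \cite{wa}, Heegaard surfaces of $S^3$ of the same genus are isotopic. A further isotopy along the surface matches the deleted points.
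\end{proof}

\section{Construction of the packing $\lp$.}

We use the upper half-space model of $\hth$. A horoball based at $p\in\R^2$ is a Euclidean ball tangent to the boundary plane at $p$. Two such horoballs, with bases $p,p'$ and Euclidean diameters $d,d'$, have disjoint interiors if and only if
\begin{equation}\label{tangent}
|p-p'|^2\geq dd',
\end{equation}
and they are tangent exactly when equality holds.

Let $\lp$ be a packing by horoballs of this form. Its {\it graph} $\Lambda\subset\hth$ has a vertex at the Euclidean center of each horoball, and a Euclidean segment joining the centers of each tangent pair. For a set $S$ of horoballs of $\lp$, let $\Lambda_S$ be the union of $\Lambda$ with the vertical rays that run from the centers of the horoballs in $S$ down toward their bases.

A {\it lattice diagram} of a knot is a diagram drawn along the edges of the square grid with vertex set $100\mathbb{Z}^2$. We require that it use each edge at most once, and that it pass twice through a vertex only at a crossing, where both strands go straight. Its {\it length} is the number of edges used. Every knot has a lattice diagram. Drawing the crossings one after another in boxes of a fixed size shows that a four-plat with $n\geq1$ crossings has one of length at most $C_0n$, where $C_0$ is an absolute constant.

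\begin{lem}\label{packing}
Suppose that $K$ has a lattice diagram of length $\ell$. Let $g\geq0$ and $k\geq100\ell+g+2$. There is a packing $\lp$ with $k$ horoballs and $k+g-1$ points of tangency such that:
\begin{enumerate}
\item If $g\geq1$, then $\pi_1(\hth-\Lambda)\cong G(K)*\Phi_{g-1}$.
\item If $g=0$, then $\pi_1(\hth-\Lambda_S)\cong G(K)$ for some set $S$ of two horoballs.
\end{enumerate}
\end{lem}

\begin{proof}
Begin by placing a horoball of diameter $1$ at each point of $\mathbb{Z}^2$ on the diagram. By (\ref{tangent}), their interiors are disjoint, and two of them are tangent exactly when their bases are consecutive along the diagram.

Let $p$ be a crossing, and let $u$ be a unit vector along the upper strand. Remove the horoballs based at $p+ju$ for $0<|j|<12$, and insert two horoballs of diameter $16$ based at $p\pm8u$. We check the new horoballs against (\ref{tangent}).
\begin{itemize}
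\item Their bases are at distance $16$, so they are tangent to each other.
\item The base $p\pm8u$ is at distance $4$ from $p\pm12u$, so the horoballs at these two points are tangent.
\item Every other remaining horoball of diameter $1$ is based at distance greater than $4$ from $p\pm8u$. In particular those of the lower strand are based at distance at least $8$.
\item Large horoballs belonging to different crossings are based at distance at least $84$.
\end{itemize}
After doing this at every crossing we have a packing of $k_1\leq100\ell$ horoballs. Its graph is a simple closed polygon that projects onto the diagram. At each crossing the upper strand has height $8$ and the lower strand has height $\frac12$. The polygon therefore has the knot type of $K$.

If $g=0$, we also remove the horoball based at the midpoint of one edge of the diagram, and we let $S$ consist of its two neighbors. No part of the graph lies below the segment that has been deleted. So, in the one-point compactification $S^3$ of $\hth$, the two vertical rays close up the remaining arc to a knot of type $K$.

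It remains to adjust the numbers of horoballs and of tangencies. Let $q=(q_1,q_2)$ be a grid vertex of the diagram with largest first coordinate. Every crossing has first coordinate at most $q_1-100$. Put $h=\max\{g-1,0\}$. For an integer $a\geq2$, add horoballs of diameter $1$ based at the points
\[
q+(j,0),\quad 1\leq j\leq a,
\qquad\text{and}\qquad
q+\Bigl(a+\frac i2,\ \frac{\sqrt3}{2}\,\epsilon_i\Bigr),\quad 1\leq i\leq h+1,
\]
where $\epsilon_i$ is $1$ for odd $i$ and $0$ for even $i$. Condition (\ref{tangent}) still holds. The graph acquires a straight tail that ends in a horizontal strip of $h$ equilateral triangles.

There are now $k_1+a+g$ horoballs, so we may choose $a\geq2$ to make their number $k$. The graph is connected and has first Betti number $g$, so it has $k+g-1$ edges. The vertical plane $x_1=q_1+\frac12$ meets the graph in a single point of the tail, and it separates the knotted part from the planar strip. By van Kampen's theorem, the addition changes the fundamental group of the complement only by a free product with $\Phi_h$.
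\end{proof}

\section{The structure of the glued surface.}

Let $\lp$ be a packing as in Section 4, with $k$ horoballs and $m$ points of tangency. Let $F=F_s$ be given by Theorem \ref{glue}. That theorem locates $F$ only on a compact set away from the necks. We use Proposition \ref{heegaard} to show that no further topology is hidden in the necks or near infinity.

\begin{prop}\label{group}
For small $s$, the ends of $F$ correspond bijectively to the horoballs of $\lp$, and $F$ has a side $W$ such that
\[
G(W,S)\cong\pi_1(\hth-\Lambda_S)
\]
for every set $S$ of ends.
\end{prop}

\begin{proof}
Choose disjoint closed geodesic balls $b_1,\ldots,b_m$ centered at the points of tangency, each so small that it meets only the two horoballs tangent there. Choose a geodesic ball $B$ that contains them in its interior and whose boundary meets each horosphere transversely in one circle. Proposition \ref{heegaard} applies to $B$ and to each $b_j$.

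Put $\Omega=B-\bigcup\Int b_j$. For small $s$, the surface $F$ is transverse to $\partial\Omega$, and a small isotopy of $\Omega$ takes $F\cap\Omega$ onto the part of the horospheres in $\Omega$. We use this isotopy to identify the two. Thus $F\cap\Omega$ consists of $k$ disks with a total of $2m$ holes.

\begin{asser}\label{annuli}
Each $F\cap b_j$ is an annulus, and $F-\Int B$ consists of $k$ half-open annuli.
\end{asser}

\begin{proof}
We have
\[
\chi(F)=2-2(m-k+1)-k=k-2m=\chi(F\cap\Omega).
\]
So the Euler characteristics of the remaining pieces of $F$ add up to zero. The surface $F\cap b_j$ has two boundary curves, and it is connected because it contains the neck. Hence its Euler characteristic is at most zero, with equality only for an annulus. Each component of $F-\Int B$ has nonempty boundary, and it is noncompact by statement 1 of Proposition \ref{heegaard}. Hence its Euler characteristic is at most zero, with equality only for a half-open annulus. Equality must hold in every case, and $F\cap\partial B$ has $k$ components.
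\end{proof}

In particular, the $k$ circles of $F\cap\partial B$ are the loops of the ends. This gives the correspondence between ends and horoballs.

Let $N$ be the union of the horoballs and the balls $b_j$, and let $Y$ be the closure of $B-N$. Let $\Lambda_\lp$ denote $\Lambda$ together with all $k$ vertical rays. Each horoball is a Euclidean ball, and $\Lambda_\lp$ meets it in the radii that lead to its points of tangency and to its base. So $N$ is a regular neighborhood of $\Lambda_\lp$. The distance from the center of $B$ has no critical point on the horospheres outside $B$, so the closure of $\hth-N$ deformation retracts onto $Y$. It follows that $Y$ is connected and that
\begin{equation}\label{Y}
\pi_1(Y)\cong\pi_1(\hth-\Lambda_\lp).
\end{equation}
Under this isomorphism the loops of the ends become the meridians of the rays.

Let $W$ be the side of $F$ that contains $Y$, and let $W'$ be the other side. Then $W'\cap\Omega$ is the part of the horoballs in $\Omega$.

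\begin{asser}\label{iso}
The inclusion of $Y$ in $W$ induces an isomorphism of fundamental groups.
\end{asser}

\begin{proof}
We first treat the necks. The set $W\cap B$ is the union of $Y$ with the pieces $W\cap b_j$, attached along the annuli $A_j=W\cap\partial b_j$. The set $W'\cap\partial b_j$ is a pair of disks. By Assertion \ref{annuli}, $W'\cap b_j$ is bounded by a sphere and so is a ball, while $W\cap b_j$ is bounded by a torus. By statement 2 of Proposition \ref{heegaard}, $W\cap b_j$ is a solid torus.

The Mayer--Vietoris sequence of $b_j$ gives
\[
H_1(F\cap b_j)\cong H_1(W\cap b_j)\oplus H_1(W'\cap b_j)=H_1(W\cap b_j).
\]
Thus a boundary curve of $A_j$ generates the fundamental group of this solid torus. By van Kampen's theorem, $\pi_1(Y)\to\pi_1(W\cap B)$ is an isomorphism.

We next treat the exterior of $B$. The set $W\cap B$ is connected. So is $W'\cap B$, since the packing is connected and the balls $W'\cap b_j$ join the tangent horoballs. By statement 3 of Proposition \ref{heegaard},
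\[
\pi_1(W)=\pi_1(W\cap B)*\Phi,\qquad \pi_1(W')=\pi_1(W'\cap B)*\Phi',
\]
with $\Phi$ and $\Phi'$ free. Write $\beta$ for the first Betti number. The Mayer--Vietoris sequences of $\hth$ and of $B$ give
\[
\beta(F)=\beta(W)+\beta(W'),\qquad
\beta(F\cap B)=\beta(W\cap B)+\beta(W'\cap B).
\]
By Assertion \ref{annuli}, the two left sides are finite and equal. Hence $\Phi$ and $\Phi'$ are trivial, and the assertion follows.
\end{proof}

By Assertion \ref{iso} and (\ref{Y}), $G(W,S)$ is the quotient of $\pi_1(\hth-\Lambda_\lp)$ by the meridians of the rays that do not belong to $S$. Killing the meridian of a ray has the same effect as erasing that ray. The quotient is therefore $\pi_1(\hth-\Lambda_S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\geq0$, suppose that $k-g$ is large, and let $n$ be the integer part of $(k-g-2)/(100C_0)$. Proposition \ref{knots} provides at least $c_0^{\,n}$ knots, each with a lattice diagram of length at most $C_0n$.

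For each such knot $K$, take the packing of Lemma \ref{packing} and apply Theorem \ref{glue} with $s$ small. We obtain a connected, properly embedded surface $F_K$ of constant mean curvature one. It has $k$ ends and genus $(k+g-1)-k+1=g$.

Suppose that $g\geq1$. By Lemma \ref{packing} and Proposition \ref{group}, one of the two groups $G(W,\emptyset)$ of $F_K$ is $G(K)*\Phi_{g-1}$. These groups are pairwise nonisomorphic as $K$ varies. By Proposition \ref{inv}, at most two of the pairs $(\hth,F_K)$ can have the same homeomorphism type. So there are at least $c_0^{\,n}/2$ types.

Suppose that $g=0$. Then $G(K)$ is one of the $k(k-1)$ groups $G(W,S)$ of $F_K$ for which $S$ has two elements. In the same way, there are at least $c_0^{\,n}/k^2$ types.

In both cases the number of types is at least $c_0^{\,n}/(k-g)^2$. Fix $c$ with $1<c<c_0^{1/(100C_0)}$. This number exceeds $c^{\,k-g}$ as soon as $k-g$ is larger than an absolute constant $k_0$.
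\end{proof}

The surfaces $F_K$ are complete because they are proper. For fixed $g$ and $k$ they are mutually diffeomorphic because they are orientable. They are therefore counterexamples to the Topological Uniqueness Conjecture. Our construction uses horospheres, and it does not decide whether uniqueness holds for surfaces with several ends in the other admissible spaces, such as $\mathrm{Nil}$ and $\mathrm{Sol}$.

\end{document}
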